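\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[text={6.0in,8.6in},centering]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\di}{\mathsf d}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\Per}{\mathsf{Per}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Geo}{\mathrm{Geo}}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Indeterminacy estimates by displacement convexity]
{Indeterminacy estimates by displacement convexity, and lower bounds on Wasserstein distances}
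\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with better constants, of the indeterminacy estimate of De Ponti and Farinelli on $\RCD(K,\infty)$ spaces. Heat flow estimates are replaced by a count of the mass that can cross an interface along short geodesics. Curvature enters only through the convexity of the entropy. We also give a direct proof of their lower bound on the Wasserstein distance between the positive and negative parts of a Laplace eigenfunction.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a bounded function with zero mean on a Riemannian manifold with volume measure $\mm$. A transport of $f^+\mm$ onto $f^-\mm$ must take all the mass through the boundary of $\{f>0\}$. If this boundary is small, little mass can find a short way through it, and the transport is expensive. Indeterminacy estimates express this as a lower bound on the product
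\[
W_p(f^+\mm,f^-\mm)\,\Per(\{f>0\}).
\]
When $f$ is a Laplace eigenfunction of eigenvalue $\lambda$, Steinerberger \cite{St1} conjectured that the first factor is comparable to $\lambda^{-1/2}\|f\|_{L^1}^{1/p}$.

De Ponti and Farinelli \cite{DF} proved an indeterminacy estimate, and the lower bound in this conjecture, on $\RCD(K,\infty)$ spaces of finite measure. Our main aim is to turn the picture above into a proof of their first result. We then prove the second one as well. The two subsections below give the statements for $p=1$, and the case $p>1$ follows by H\"older's inequality. Throughout, functions are assumed to be non-zero and
\[
\kappa:=\max\{-K,0\}.
\]

\subsection{Indeterminacy estimate}

Estimates of this kind originate in work of Steinerberger \cite{St1,St2}. They were extended to higher dimensions by Sagiv and Steinerberger \cite{SS} and improved by Carroll, Massaneda and Ortega-Cerd\`a \cite{CMO}. Cavalletti and Farinelli \cite{CF} reached the sharp exponent on essentially non-branching $\CD(K,N)$ spaces by needle decomposition, and \cite[Theorem 1.1]{DF} is the infinite dimensional result. We prove it in the following form, where $h(X)$ is the Cheeger constant.

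\begin{theorem}\label{thm:ind}
Let $(X,\di,\mm)$ be an $\RCD(K,\infty)$ space of finite measure, $K\in\R$. Let $f\in L^\infty(X,\mm)$ have zero mean and satisfy $\int_X\di(\bar x,x)|f(x)|\,d\mm(x)<\infty$ for some $\bar x\in X$. Then
\begin{equation}\label{eq:main}
W_1(f^+\mm,f^-\mm)\ge
\frac{\|f\|_{L^1}^2}{16\,\|f\|_{L^\infty}\Per(\{f>0\})+2\sqrt\kappa\,\|f\|_{L^1}} .
\end{equation}
Moreover,
\begin{equation}\label{eq:ind}
W_1(f^+\mm,f^-\mm)\,\Per(\{f>0\})\ge C(K,h(X))\,\frac{\|f\|_{L^1}^2}{\|f\|_{L^\infty}},
\end{equation}
where
\[
C(K,h(X)):=\begin{dcases}
\frac1{16}&K\ge0,\\
\frac12\cdot\frac{h(X)}{8h(X)+2|K|^{1/2}}&K<0.
\end{dcases}
\]
\end{theorem}

In \cite{DF} the numbers $\frac1{16}$ and $\frac12$ are replaced by the smaller numbers $\frac{\sqrt\pi}{27\sqrt2}\approx0.046$ and $1-(2\pi)^{-1/4}\approx0.368$. So Theorem \ref{thm:ind} contains the original statement.

The proof in \cite{DF} lets $f^\pm$ evolve by the heat flow. It combines the Luise--Savar\'e inequality between Wasserstein and Hellinger distances \cite{LS}, a bound on the heat leaving a set of finite perimeter, and an estimate of the overlap of the two evolutions. The most economical treatment known to us is that of De Ponti and Stefani \cite{DS}, who derive the result from the $L^\infty$-to-Lipschitz smoothing of the heat semigroup. On $\RCD$ spaces this smoothing rests in turn on Sobolev calculus and on the Bakry--\'Emery gradient estimate.

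Our proof uses none of these tools. We fix a length $r$ and divide the transported mass in two.
\begin{itemize}
\item The mass moved farther than $r$ is at most $W_1/r$, by Markov's inequality.
\item The rest moves along geodesics with density at most $e^{\kappa r^2/8}\|f\|_{L^\infty}$, by convexity of the entropy. It has to leave $\{f>0\}$, so it amounts to at most $re^{\kappa r^2/8}\|f\|_{L^\infty}\Per(\{f>0\})$.
\end{itemize}
The first bound concerns the cost $\di$, while the second requires optimality for the cost $\di^2$. The key observation is that a coupling which is optimal for $\min\{\di^2,r^2\}$ satisfies both. Adding the two bounds and choosing $r$ gives \eqref{eq:main}, for all $K$ at once.

The ingredients have a history. Bounding densities by restricting a geodesic plan, and then integrating a gradient along the plan, is how Rajala \cite[Section 3]{Ra} proves local Poincar\'e inequalities, following Lott and Villani \cite{LV} and \cite[Chapter 19]{Vi}. Truncating the quadratic cost is a form of the optimal partial transport of Caffarelli and McCann \cite{CM}. We have not seen the two combined to prove an indeterminacy estimate.

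\subsection{Lower bound for eigenfunctions}

The second main result of \cite{DF} reads as follows. On closed manifolds it was obtained independently, with an implicit constant, by Mukherjee \cite{Mu}.

\begin{theorem}\label{thm:eig}
Let $(X,\di,\mm)$ be an $\RCD(K,\infty)$ space of finite measure, $K\in\R$, and let $M>0$. Let $f_\lambda$ be an eigenfunction of the Laplacian of eigenvalue $\lambda\ge M$, with $\int_X\di(\bar x,x)|f_\lambda(x)|\,d\mm(x)<\infty$ for some $\bar x\in X$. Then
\[
W_1(f_\lambda^+\mm,f_\lambda^-\mm)\ge \frac{C'(K,M)}{\sqrt\lambda}\,\|f_\lambda\|_{L^1},
\qquad
C'(K,M):=\begin{cases}
e^{-1/2}&K\ge0,\\
\big(1-\frac KM\big)^{\frac M{2K}-\frac12}&K<0.
\end{cases}
\]
\end{theorem}

Here we do use the heat flow: we integrate $f_\lambda$ against the single Lipschitz function $H_t(\sgn f_\lambda)$. This avoids the Luise--Savar\'e inequality and the heat flow of measures. The mechanism is however the same as in \cite{DS}, and we claim no new idea for this theorem. We include the proof, together with that of the smoothing estimate it needs, so that both main results of \cite{DF} are covered.

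\section{Preliminaries}

We work on a complete and separable metric space $(X,\di)$ with a finite Borel measure $\mm$ of full support. The slope of a Lipschitz function $u$ is
\[
|Du|(x):=\limsup_{y\to x}\frac{|u(y)-u(x)|}{\di(x,y)} .
\]

\subsection{Wasserstein distances and geodesic plans}

For finite non-negative measures $\mu_0,\mu_1$ of equal mass, $W_p^p(\mu_0,\mu_1)$ is the infimum of $\int\di^p\,d\pi$ over all couplings $\pi$ of $\mu_0$ and $\mu_1$. Optimal couplings exist for every continuous non-negative cost \cite[Theorem 4.1]{Vi}. If $f$ has zero mean, the couplings of $f^+\mm$ and $f^-\mm$ have mass $\|f\|_{L^1}/2$, so H\"older's inequality gives
\begin{equation}\label{eq:holder}
W_p(f^+\mm,f^-\mm)\ge\Big(\frac{2}{\|f\|_{L^1}}\Big)^{\frac{p-1}p}W_1(f^+\mm,f^-\mm).
\end{equation}

Let $\mathcal P_2(X)$ be the set of probability measures with finite second moment. Let $\Geo(X)$ be the space of constant speed minimizing geodesics $\gamma:[0,1]\to X$, and put $e_t(\gamma):=\gamma_t$. A probability measure $\Pi$ on $\Geo(X)$ is an \emph{optimal geodesic plan} if $(e_0,e_1)_\sharp\Pi$ is a $\di^2$-optimal coupling of two measures in $\mathcal P_2(X)$. In that case $t\mapsto(e_t)_\sharp\Pi$ is a $W_2$-geodesic, and every $W_2$-geodesic arises in this way (see \cite{Li} or \cite[Section 2.2]{AGMR}). Restrictions of optimal couplings are optimal \cite[Theorem 4.6]{Vi}. Hence the normalized restriction of an optimal geodesic plan to a set of positive measure is again an optimal geodesic plan.

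\subsection{Perimeter and curvature condition}

As in \cite{DF}, the perimeter $\Per(A)$ of a Borel set $A$ is the infimum of $\liminf_n\int_X|Du_n|\,d\mm$ over sequences of Lipschitz functions with bounded support such that $u_n\to\chi_A$ in $L^1$. Replacing $u_n$ by $(1-\di(\bar x,\cdot)/n)^+-u_n$ shows that $\Per(X\setminus A)=\Per(A)$. The Cheeger constant is
\[
h(X):=\inf\big\{\Per(A)/\mm(A)\,:\,0<\mm(A)\le\mm(X)/2\big\}.
\]

The entropy of a probability measure $\nu$ is $\Ent(\nu):=\int_X\rho\log\rho\,d\mm$ if $\nu=\rho\mm$, and $+\infty$ otherwise. We need two elementary bounds, the second being Jensen's inequality:
\begin{equation}\label{eq:ent}
\Ent(\nu)\le\log L\quad\text{if }\nu\le L\mm,
\qquad\qquad
\Ent(\nu)\ge-\log\mm(E)\quad\text{if }\nu(E)=1.
\end{equation}

The space satisfies $\CD(K,\infty)$ if any two measures $\nu_0,\nu_1\in\mathcal P_2(X)$ of finite entropy are joined by a $W_2$-geodesic $(\nu_t)$ such that
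\begin{equation}\label{eq:cd}
\Ent(\nu_t)\le(1-t)\Ent(\nu_0)+t\,\Ent(\nu_1)-\frac K2\,t(1-t)W_2^2(\nu_0,\nu_1),\qquad t\in[0,1].
\end{equation}
It satisfies $\RCD(K,\infty)$ if, in addition, its Cheeger energy is a quadratic form. In Section \ref{sec:ind} we use only the following standard property.

\begin{proposition}[{\cite[Theorem 6.1]{AGMR} and \cite[Theorem 3.2]{DaS}}]\label{prop:strong}
In an $\RCD(K,\infty)$ space, any two measures of finite entropy in $\mathcal P_2(X)$ are joined by a $W_2$-geodesic, and \eqref{eq:cd} holds along every such geodesic.
\end{proposition}

A space with this property is called a \emph{strong} $\CD(K,\infty)$ space. A condition of this kind was part of the original definition of $\RCD(K,\infty)$ in \cite{AGS}. With the definition above, it follows from the characterization of $\RCD$ spaces by the evolution variational inequality. The gradient estimate \eqref{eq:be} below, on which the heat flow proofs rely, is derived from that same characterization.

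\subsubsection*{Heat flow and eigenfunctions}

The remaining facts are needed only in Section \ref{sec:eig}; see \cite[Sections 4 and 6]{AGS} and \cite{AGMR}. On an $\RCD(K,\infty)$ space, the Sobolev space $W^{1,2}$ carries a symmetric bilinear pairing $Du\cdot Dv$, where $Du\cdot Du=|Du|_w^2$ is the squared minimal weak upper gradient. This pairing obeys the Leibniz rule on bounded functions. The Laplacian is the self-adjoint operator determined by $\int_X u\,\Delta v\,d\mm=-\int_X Du\cdot Dv\,d\mm$. The semigroup $H_t=e^{t\Delta}$ is self-adjoint and preserves positivity, constants and integrals. The Bakry--\'Emery estimate gives
\begin{equation}\label{eq:be}
|DH_sv|_w^2\le e^{2\kappa s}H_s\big(|Dv|_w^2\big)\quad\mm\text{-a.e.},\qquad v\in W^{1,2},\ s>0,
\end{equation}
and a function $v\in W^{1,2}$ with $|Dv|_w\le L$ has an $L$-Lipschitz representative. If $-\Delta f_\lambda=\lambda f_\lambda$ with $\lambda>0$, then $f_\lambda$ has zero mean and $H_tf_\lambda=e^{-\lambda t}f_\lambda$.

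\section{Indeterminacy estimate}\label{sec:ind}

We first bound the mass that can leave a set along short geodesics.

\begin{proposition}\label{prop:cross}
Let $(X,\di,\mm)$ be an $\RCD(K,\infty)$ space of finite measure and let $L,r>0$. Let $\mu_0,\mu_1\le L\mm$ be non-negative measures of equal mass and bounded support, all of whose $\di^2$-optimal couplings are concentrated on $\{\di\le r\}$. Then, for every Borel set $A$,
\[
\mu_0(A)-\mu_1(A)\le L\,re^{\kappa r^2/8}\,\Per(A).
\]
\end{proposition}

\begin{proof}
We may assume that the common mass is positive and, dividing $\mu_0,\mu_1$ and $L$ by it, that it equals $1$. Let $\Pi$ be an optimal geodesic plan from $\mu_0$ to $\mu_1$. By assumption, $\Pi$-a.e.\ geodesic has length at most $r$.

Fix $t\in[0,1]$ and a Borel set $E$ with $a:=\Pi(\{\gamma_t\in E\})>0$. Restrict $\Pi$ to $\{\gamma_t\in E\}$ and divide by $a$. The resulting plan induces a $W_2$-geodesic $(\nu_s)$ with
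\[
\nu_0,\nu_1\le\frac La\,\mm,\qquad W_2(\nu_0,\nu_1)\le r,\qquad\nu_t(E)=1 .
\]
By \eqref{eq:ent} and Proposition \ref{prop:strong},
\[
-\log\mm(E)\le\Ent(\nu_t)\le\log\frac La+\frac{\kappa r^2}8,
\]
that is, $a\le Le^{\kappa r^2/8}\mm(E)$. Thus $(e_t)_\sharp\Pi\le Le^{\kappa r^2/8}\mm$ for every $t$.

If $u$ is Lipschitz and $\gamma$ has length at most $r$, then $u\circ\gamma$ is Lipschitz and $|(u\circ\gamma)'(t)|\le r|Du|(\gamma_t)$ for a.e.\ $t$. Therefore
\[
\int_Xu\,d\mu_0-\int_Xu\,d\mu_1
\le r\int_0^1\!\!\int|Du|(\gamma_t)\,d\Pi(\gamma)\,dt
\le L\,re^{\kappa r^2/8}\int_X|Du|\,d\mm .
\]
Since $\mu_0,\mu_1\le L\mm$, the left hand side tends to $\mu_0(A)-\mu_1(A)$ when $u\to\chi_A$ in $L^1$. The definition of perimeter gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ind}]
Put
\[
A:=\{f>0\},\qquad Q:=\tfrac12\|f\|_{L^1},\qquad P:=\|f\|_{L^\infty}\Per(A),\qquad W:=W_1(f^+\mm,f^-\mm).
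\]
The measures $f^\pm\mm$ are distinct, have mass $Q$ and have finite first moment, so $0<W<\infty$. We may therefore assume $P<\infty$.

\medskip
\emph{Step 1: an estimate at every scale.}
We claim that
\begin{equation}\label{eq:scale}
Q\le\frac Wr+re^{\kappa r^2/8}P\qquad\text{for every }r>0 .
\end{equation}
Let $\pi$ be a coupling of $f^+\mm$ and $f^-\mm$ which is optimal for the cost $c:=\min\{\di^2,r^2\}$. Since $c\le r\di$,
\begin{equation}\label{eq:long}
r^2\,\pi(\{\di>r\})\le\int c\,d\pi\le rW .
\end{equation}

Next, fix a ball $B$ and let $\sigma$ be the restriction of $\pi$ to $\{\di\le r\}\cap(B\times X)$. Its marginals $\mu_0\le f^+\mm$ and $\mu_1\le f^-\mm$ have bounded support. Let $\sigma'$ be any $\di^2$-optimal coupling of $\mu_0$ and $\mu_1$. Comparing $\pi$ with the competitor $\pi-\sigma+\sigma'$ gives the first inequality in
\[
\int c\,d\sigma\le\int c\,d\sigma'\le\int\di^2\,d\sigma'\le\int\di^2\,d\sigma=\int c\,d\sigma .
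\]
Equality holds throughout, so $c=\di^2$ holds $\sigma'$-a.e., which means that $\sigma'$ is concentrated on $\{\di\le r\}$. Hence Proposition \ref{prop:cross} applies with $L=\|f\|_{L^\infty}$. As $\mu_0$ is concentrated on $A$ and $\mu_1(A)=0$, it gives $\sigma(X\times X)\le re^{\kappa r^2/8}P$. Letting $B$ increase to $X$, we obtain
\begin{equation}\label{eq:short}
\pi(\{\di\le r\})\le re^{\kappa r^2/8}P .
\end{equation}
Since $\pi$ has mass $Q$, \eqref{eq:long} and \eqref{eq:short} prove \eqref{eq:scale}.

\medskip
\emph{Step 2: choice of the scale.}
We have $P>0$, since otherwise letting $r\to\infty$ in \eqref{eq:scale} would give $Q=0$. Take
\[
r:=\frac{2Q}{4P+\sqrt\kappa\,Q},\qquad s:=\frac{\sqrt\kappa\,r}2\in[0,1).
\]
Then $rP=(1-s)Q/2$ and $e^{\kappa r^2/8}=e^{s^2/2}\le e^s\le(1-s)^{-1}$. So the last term in \eqref{eq:scale} is at most $Q/2$, and
\[
W\ge\frac{rQ}2=\frac{Q^2}{4P+\sqrt\kappa\,Q}.
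\]
This is \eqref{eq:main}, and for $K\ge0$ it is also \eqref{eq:ind}.

Let $K<0$. The sets $A$ and $X\setminus A$ have the same perimeter, both have measure at least $Q/\|f\|_{L^\infty}$, and one of them has measure at most $\mm(X)/2$. Hence $h(X)\le P/Q$, and
\[
WP\ge Q^2\,\frac{P/Q}{4P/Q+\sqrt\kappa}\ge Q^2\,\frac{h(X)}{4h(X)+\sqrt\kappa},
\]
which is \eqref{eq:ind}.
\end{proof}

Combining \eqref{eq:ind} with \eqref{eq:holder} gives the estimate for the other exponents.

\begin{corollary}
Under the assumptions of Theorem \ref{thm:ind}, for every $p>1$,
\[
W_p(f^+\mm,f^-\mm)\,\Per(\{f>0\})\ge2^{\frac{p-1}p}\,C(K,h(X))\,\frac{\|f\|_{L^1}}{\|f\|_{L^\infty}}\,\|f\|_{L^1}^{1/p}.
\]
\end{corollary}

\begin{remark}
The $\RCD$ condition was used only through Proposition \ref{prop:strong}. The results of this section therefore hold on every strong $\CD(K,\infty)$ space of finite measure, whether or not its heat flow is linear. Linearity is assumed in both \cite{DF} and \cite{DS}.
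\end{remark}

\section{Proof of the lower bound for eigenfunctions}\label{sec:eig}

The following lemma is well known. Its proof is the semigroup interpolation of Bakry and Ledoux \cite{BL}; see also \cite[Section 6]{AGS}. Put $R(t):=2\int_0^te^{-2\kappa s}\,ds$.

\begin{lemma}\label{lem:lip}
Let $(X,\di,\mm)$ be an $\RCD(K,\infty)$ space of finite measure. If $g$ is a Borel function with $|g|\le1$ and $t>0$, then $H_tg$ has an $R(t)^{-1/2}$-Lipschitz representative.
\end{lemma}

\begin{proof}
Let $0\le\varphi\in L^\infty$, and for $0<s<t$ put $\psi:=H_s\varphi$ and $v:=H_{t-s}g$. These functions are uniformly bounded and of class $C^1$ in $s$ with values in $L^2$. Integration by parts, the Leibniz rule and \eqref{eq:be} give
\begin{align*}
\frac d{ds}\int_X\psi v^2\,d\mm
&=\int_X\big(v^2\Delta\psi-2\psi v\,\Delta v\big)\,d\mm
=2\int_X\psi\,|Dv|_w^2\,d\mm\\
&=2\int_X\varphi\,H_s\big(|Dv|_w^2\big)\,d\mm
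\ge2e^{-2\kappa s}\int_X\varphi\,|DH_tg|_w^2\,d\mm .
\end{align*}
Since $0\le\int_X\psi v^2\,d\mm\le\int_X\varphi\,d\mm$ for every $s$, integrating over $(0,t)$ yields
\[
R(t)\int_X\varphi\,|DH_tg|_w^2\,d\mm\le\int_X\varphi\,d\mm .
\]
As $\varphi$ is arbitrary, $|DH_tg|_w\le R(t)^{-1/2}$ a.e., and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eig}]
\emph{Step 1: an estimate at every time.}
Let $u$ be the Lipschitz representative of $H_t(\sgn f_\lambda)$. By self-adjointness and Lemma \ref{lem:lip}, every coupling $\pi$ of $f_\lambda^+\mm$ and $f_\lambda^-\mm$ satisfies
\[
e^{-\lambda t}\|f_\lambda\|_{L^1}=\int_Xf_\lambda u\,d\mm=\int\big(u(x)-u(y)\big)\,d\pi(x,y)\le R(t)^{-1/2}\int\di\,d\pi .
\]
Hence $W_1(f_\lambda^+\mm,f_\lambda^-\mm)\ge R(t)^{1/2}e^{-\lambda t}\|f_\lambda\|_{L^1}$ for every $t>0$.

\medskip
\emph{Step 2: choice of the time.}
If $\kappa=0$, take $t=1/(2\lambda)$. If $\kappa>0$, put $z:=\lambda/\kappa$ and define $t$ by $e^{2\kappa t}=1+1/z$. Then $R(t)=1/(\lambda+\kappa)$ and
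\[
\sqrt\lambda\,R(t)^{1/2}e^{-\lambda t}=\Big(1+\frac1z\Big)^{-\frac{z+1}2}.
\]
The right hand side increases with $z$, because $(z+1)\log(1+1/z)$ has derivative $\log(1+1/z)-1/z<0$. Its value at $z=M/\kappa$ is $C'(K,M)$.
\end{proof}

Another application of \eqref{eq:holder} gives the lower bound in Steinerberger's conjecture for all $p$, in particular on closed Riemannian manifolds.

\begin{corollary}
Under the assumptions of Theorem \ref{thm:eig}, for every $p>1$,
\[
W_p(f_\lambda^+\mm,f_\lambda^-\mm)\ge2^{\frac{p-1}p}\,\frac{C'(K,M)}{\sqrt\lambda}\,\|f_\lambda\|_{L^1}^{1/p}.
\]
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AGMR} L. Ambrosio, N. Gigli, A. Mondino, T. Rajala, \emph{Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$-finite measure}, Trans. Amer. Math. Soc. 367 (2015), 4661--4701.

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014), 1405--1490.

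\bibitem{BL} D. Bakry, M. Ledoux, \emph{L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator}, Invent. Math. 123 (1996), 259--281.

\bibitem{CM} L. A. Caffarelli, R. J. McCann, \emph{Free boundaries in optimal transport and Monge--Amp\`ere obstacle problems}, Ann. of Math. 171 (2010), 673--730.

\bibitem{CMO} T. Carroll, X. Massaneda, J. Ortega-Cerd\`a, \emph{An enhanced uncertainty principle for the Vaserstein distance}, Bull. Lond. Math. Soc. 52 (2020), 1158--1173.

\bibitem{CF} F. Cavalletti, S. Farinelli, \emph{Indeterminacy estimates and the size of nodal sets in singular spaces}, arXiv:2011.04409.

\bibitem{DaS} S. Daneri, G. Savar\'e, \emph{Eulerian calculus for the displacement convexity in the Wasserstein distance}, SIAM J. Math. Anal. 40 (2008), 1104--1122.

\bibitem{DF} N. De Ponti, S. Farinelli, \emph{Indeterminacy estimates, eigenfunctions and lower bounds on Wasserstein distances}, arXiv:2104.12097.

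\bibitem{DS} N. De Ponti, G. Stefani, \emph{Properties of Lipschitz smoothing heat semigroups}, arXiv:2403.00620.

\bibitem{Li} S. Lisini, \emph{Characterization of absolutely continuous curves in Wasserstein spaces}, Calc. Var. Partial Differential Equations 28 (2007), 85--120.

\bibitem{LV} J. Lott, C. Villani, \emph{Weak curvature conditions and functional inequalities}, J. Funct. Anal. 245 (2007), 311--333.

\bibitem{LS} G. Luise, G. Savar\'e, \emph{Contraction and regularizing properties of heat flows in metric measure spaces}, Discrete Contin. Dyn. Syst. Ser. S 14 (2021), 273--297.

\bibitem{Mu} M. Mukherjee, \emph{Mass non-concentration at the nodal set and sharp Wasserstein bounds for eigenfunctions}, arXiv:2103.11633.

\bibitem{Ra} T. Rajala, \emph{Local Poincar\'e inequalities from stable curvature conditions on metric spaces}, Calc. Var. Partial Differential Equations 44 (2012), 477--494.

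\bibitem{SS} A. Sagiv, S. Steinerberger, \emph{Transport and interface: an uncertainty principle for the Wasserstein distance}, SIAM J. Math. Anal. 52 (2020), 3039--3051.

\bibitem{St1} S. Steinerberger, \emph{Wasserstein distance, Fourier series and applications}, Monatsh. Math. 194 (2021), 305--338.

\bibitem{St2} S. Steinerberger, \emph{A metric Sturm--Liouville theory in two dimensions}, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 12.

\bibitem{Vi} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\end{thebibliography}

\end{document}
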